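# A direct proof of ground model definability under dependent choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitman and Johnstone proved that a model $V$ of $\mathrm{ZF}+\mathrm{DC}_\delta$ is definable from $P(\delta)^V$ in every extension by a forcing with a gap at $\delta$. We give a short, self-contained proof by defining the power set operation of $V$ explicitly. A subset $A$ of a transitive set $T\in V$ belongs to $V$ exactly when club many small substructures of $(T,\in,A)$ have copies coded in $P(\delta)^V$. The proof needs no uniqueness theorem for inner models and no choice in the extension.

## 1. Introduction

A forcing $\mathbb P$ *admits a gap* at a cardinal $\delta$ if it factors as $\mathbb R*\dot{\mathbb Q}$, where $|\mathbb R|<\delta$, the forcing $\mathbb R$ necessarily adds a new set, and $\dot{\mathbb Q}$ is forced to be strategically ${\le}\delta$-closed. The last condition refers to the game in which two players alternately build a descending sequence of length $\delta+1$, with player II moving at limits. It says that II has a strategy that always lets her continue.

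**Theorem A** (Gitman–Johnstone [1, Main Theorem 1]). *Suppose $V\models \mathrm{ZF}+\mathrm{DC}_\delta$, the forcing $\mathbb P\in V$ admits a gap at $\delta$, and $G\subseteq\mathbb P$ is $V$-generic. Then $V$ is definable in $V[G]$ from the parameter $P(\delta)^V$. One formula works in all cases.*

### Previous work

Laver [5] and Woodin [9] proved that models of ZFC are definable in their set-forcing extensions. Laver's proof uses Hamkins's uniqueness theorem for models with the cover and approximation properties of [2]. The proof of Theorem A in [1], which is the only one I know, adapts this method in four steps:

1. The extension satisfies $\mathrm{DC}_\delta$ [1, Theorems 2.1–2.3].
2. The cover and approximation properties hold [1, Theorem 3.1]. For this step the reader is referred to an argument in [3].
3. A uniqueness theorem holds for submodels satisfying a fragment $\mathrm Z^*+\mathrm{DC}_\delta$ of set theory [1, Theorem 3.2].
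4. Its hypotheses reflect to unboundedly many levels $V_\lambda$. Each such level is then defined as the unique suitable submodel of $V[G]_\lambda$.

Later work also goes through uniqueness theorems. Schlutzenberg [7, §2] proves definability of grounds in a weak set theory with choice. Usuba [8] proves it in ZF from a proper class of Löwenheim–Skolem cardinals. Neither result covers Theorem A.

### What is new

We replace the four steps by an explicit test for membership in $V$ (Theorem 1), which we verify directly. The proof does not show that any choice principle is preserved, compare two inner models, isolate a fragment of ZF, or use reflection. The approximation theorem is neither cited nor proved as a separate step. Singular $\delta$ needs no special treatment. Apart from basic forcing over ZF, we use only the Mostowski collapse.

Several ingredients are borrowed:

- Interleaving two cofinal families along a chain comes from Hamkins [2].
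- Collapsing extensional sets in this context comes from [1].
- Mixing contradictory decisions over incompatible conditions of $\mathbb R$ is the device of Mitchell's proof of the approximation property [6].
- Studying a structure through club many small substructures goes back to Kueker [4].

The saving comes from performing the first three in a single recursion inside $V$.

The paper [1] has a second main theorem, on undefinability without the power set axiom. Section 6 proves it for completeness. That section only streamlines the original argument.

## 2. The definition

Fix $V$, $\delta$ and $\mathbb P=\mathbb R*\dot{\mathbb Q}$ as in Theorem A. Put $D=P(\delta)^V$, so that $\delta=\bigcup D$. Call a set *small* if it injects into $\delta$. We identify binary relations on $\delta$ with subsets of $\delta$ by Gödel's pairing function, which is absolute. Limit ordinals are nonzero, and increasing sequences need not increase strictly.

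The following definitions are made in $V[G]$ and use only the parameter $D$.

For a limit ordinal $\lambda\le\delta$, a *$\lambda$-club* on a set $T$ is a family $C$ of small subsets of $T$ such that

- every small subset of $T$ is contained in a member of $C$, and
- the union of every $\subseteq$-increasing $\lambda$-sequence from $C$ belongs to $C$.

A structure $(X,\in,A\cap X)$ is *coded in $D$* if it is isomorphic to $(\beta,E,B)$ for some $\beta\le\delta$ and $E,B\in D$.

Let $P_D(T)$ be the set of all $A\subseteq T$ with the following property:

> For some limit $\lambda\le\delta$ there is a $\lambda$-club $C$ on $T$ such that $(X,\in,A\cap X)$ is coded in $D$ for every $X\in C$.

**Theorem 1.** *For every transitive $T\in V$, we have $P_D(T)=P(T)^V$.*

Theorem A follows at once. In $V[G]$, define
$$M_0=\varnothing,\qquad M_{\alpha+1}=P_D(M_\alpha),\qquad M_\alpha=\bigcup_{\beta<\alpha}M_\beta\quad\text{for limit }\alpha .$$
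By Theorem 1 and induction, $M_\alpha=(V_\alpha)^V$ for all $\alpha$. So the formula "$\exists\alpha\ (x\in M_\alpha)$" defines $V$ from $D$.

## 3. A recursion lemma

In this section we work in $V$. Since $\mathrm{DC}_\delta$ implies $\mathrm{AC}_\delta$, a union of at most $\delta$ small sets is small.

Well-order $\mathbb R$ in type $\gamma=|\mathbb R|<\delta$. Every condition of $\mathbb R$ has two incompatible extensions, since otherwise it would determine the generic filter. Hence $\gamma$ is infinite, and any $s_0,s_1\in\mathbb R$ have incompatible extensions $s_0'\le s_0$ and $s_1'\le s_1$.

Conditions of $\mathbb P$ are pairs $(r,q)$, where $q$ is a *term*, that is, an $\mathbb R$-name forced to lie in $\dot{\mathbb Q}$. As usual, terms are drawn from a set that represents all such names up to forced equality. Write $q'\le^*q$ if $\Vdash_{\mathbb R}q'\le q$.

Because $\mathbb R$ is well-ordered and $\mathrm{AC}_\delta$ holds, the usual maximal antichain proof of the maximal principle works for $\mathbb R$. So we may fix a name $\dot\sigma$ for a winning strategy of player II in $\dot{\mathbb Q}$.

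**Lemma 2.** *Let $p=(r,q)\in\mathbb P$, let $\lambda\le\delta$ be a limit ordinal, and well-order*
$$I=\lambda\times\{s\in\mathbb R: s\le r\}$$
*lexicographically. Suppose we wish to choose, by recursion on $\xi\in I$, conditions $p^0_\xi,p^1_\xi$ and some auxiliary sets, subject to given requirements. Suppose that, whenever the earlier requirements have been met, the next can be met with both conditions below any prescribed $u\le p$.*

*Then the choices can be made so that, for some term $q^*\le^*q$,*

$(*)$ *for every $\xi=(i,s)\in I$ and $k\in\{0,1\}$ there is $s'\le s$ with $(s',q^*)\le p^k_\xi$.*

*Proof.* The order type of $I$ is a limit ordinal, and is at most $\gamma\cdot\delta=\delta$. Alongside the recursion we play the game with terms, making a move $q'_\xi$ for player I at each stage $\xi$.

At the first stage let $q_\xi=q$. At any later stage let $q_\xi$ be a term for the reply of $\dot\sigma$ to the play so far. If $\xi=(i,s)$, meet the requirement with conditions
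$$p^k_\xi=(s_k,q^k)\le(s,q_\xi)\qquad(k=0,1).$$
Take incompatible $s'_0\le s_0$ and $s'_1\le s_1$. Let $q'_\xi$ be a term that equals $q^0$ if $s'_0$ is in the generic filter, equals $q^1$ if $s'_1$ is, and equals $q_\xi$ otherwise. Then $q'_\xi\le^*q_\xi$, so this is a legal move. Also $(s'_k,q'_\xi)\le p^k_\xi$ for both $k$.

By $\mathrm{DC}_\delta$ all these choices can be made. (Allow only candidates of least rank at each stage, so that the partial constructions form a set.) Let $q^*$ be a term for the reply of $\dot\sigma$ to the whole play. Then $q^*\le^*q'_\xi$ for every $\xi$, which gives $(*)$. ∎

## 4. Sets in $V$ pass the test

Let $g\subseteq\mathbb R$ be the generic filter induced by $G$. We omit checks on names for elements of $V$.

**Lemma 3.** *Let $S\in V$, let $\lambda\le\delta$ be a limit ordinal, and let $f:\lambda\to S$ belong to $V[G]$. Then $V$ contains a family $\langle f_s:s\in\mathbb R\rangle$ of partial functions from $\lambda$ to $S$ such that $f=\bigcup_{s\in g}f_s$.*

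*Proof.* Let $p=(r,q)$ be any condition forcing $\dot f:\lambda\to S$. Apply Lemma 2, requiring at stage $\xi=(i,s)$ that $p^0_\xi=p^1_\xi$ decide $\dot f(i)$. For $s\le r$ put
$$f_s=\{(i,v)\in\lambda\times S:(s,q^*)\Vdash\dot f(i)=v\},$$
and for other $s$ put $f_s=\varnothing$. By $(*)$, for each $i<\lambda$ the set $\{s: i\in\operatorname{dom}f_s\}$ is dense below $r$. So the extension $(r,q^*)$ of $p$ forces $\dot f=\bigcup_{s\in\dot g}f_s$. The lemma follows by density. ∎

Fix a transitive $T\in V$. Let $C_0\in V$ be the family of small subsets of $T$, as computed in $V$.

**Lemma 4.** *In $V[G]$, the family $C_0$ is a $\lambda$-club on $T$ for $\lambda=(\gamma^+)^V\le\delta$.*

*Proof.* A nonempty small subset of $T$ is the range of some $f:\delta\to T$. Take $\langle f_s:s\in\mathbb R\rangle$ from Lemma 3. Then $\operatorname{ran}f\subseteq\bigcup_{s\in\mathbb R}\operatorname{ran}f_s\in C_0$.

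Now let $f:\lambda\to C_0$ be increasing, and again apply Lemma 3. In $V$, the cardinal $\lambda$ is regular by $\mathrm{AC}_\gamma$, and $|\mathbb R|<\lambda$. So some $i<\lambda$ lies outside all those sets $\operatorname{dom}f_s$ that are bounded in $\lambda$. Take $s\in g$ with $i\in\operatorname{dom}f_s$. Then $f_s\subseteq f$ has unbounded domain, so $\bigcup\operatorname{ran}f=\bigcup\operatorname{ran}f_s\in C_0$. ∎

If $A\in P(T)^V$ and $X\in C_0$, then any bijection in $V$ between $X$ and an ordinal $\beta\le\delta$ shows that $(X,\in,A\cap X)$ is coded in $D$. Thus $C_0$ witnesses $P(T)^V\subseteq P_D(T)$.

## 5. Sets that pass the test are in $V$

Suppose not. Then for some limit $\lambda\le\delta$, some condition $p=(r,q)$ forces that $\dot A\notin P(T)^V$ and that $\dot C$ is a $\lambda$-club witnessing $\dot A\in P_D(T)$. We shall build an extensional set $Y\in V$ that is forced into $\dot C$, but on which $\dot A$ cannot be decided.

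**The construction.** In $V$, apply Lemma 2 to $p$ and $\lambda$. At stage $\xi$ we choose conditions $p^0_\xi,p^1_\xi$, a set $Y_\xi\in C_0$, a point $t_\xi\in Y_\xi$ and a name $\dot X_\xi$. Writing $Y_{<\xi}=\bigcup_{\eta<\xi}Y_\eta$, we require:

- **(a)** both conditions force $\dot X_\xi\in\dot C$ and $Y_{<\xi}\subseteq\dot X_\xi\subseteq Y_\xi$;
- **(b)** $p^0_\xi\Vdash t_\xi\notin\dot A$ and $p^1_\xi\Vdash t_\xi\in\dot A$;
- **(c)** $Y_\xi$ meets $x\mathbin\triangle y$ for all distinct $x,y\in Y_{<\xi}$.

These requirements can be met below any $u\le p$. The set $Y_{<\xi}$ is small. Both $\dot C$ and, by Lemma 4, $C_0$ are forced by $u$ to be clubs. So there are $\dot X_\xi$ and $Y_\xi\in C_0$ such that some $u'\le u$ forces the statement in (a).

The condition $u'$ does not decide "$t\in\dot A$" for every $t\in T$, since it would then force $\dot A\in P(T)^V$. This gives $t_\xi$ and $p^0_\xi,p^1_\xi\le u'$ as in (b).

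Finally, enlarge $Y_\xi$ by adding $t_\xi$ and, using $\mathrm{AC}_\delta$, one point from each set $x\mathbin\triangle y$ in (c). These points lie in $T$ because $T$ is transitive, and the enlargement preserves (a).

Let $q^*$ be given by Lemma 2, and put $Y=\bigcup_{\xi\in I}Y_\xi\in V$. The sets $Y_\xi$ increase by (a), so $(Y,\in)$ is extensional by (c).

**The condition $(r,q^*)$ forces $\dot A\cap Y\in V$.** Let $G'$ be any generic filter containing $(r,q^*)$. Write $A$, $C$ and $X_\xi$ for the values of the names under $G'$.

By $(*)$ and density, for each $i<\lambda$ there is a stage $\xi$ of the form $(i,s)$ with $p^0_\xi\in G'$. Let $\xi_i$ be the least one. The stages $\xi_i$ are increasing and cofinal in $I$. So by (a), $\langle X_{\xi_i}:i<\lambda\rangle$ is an increasing sequence from $C$ with union $Y$. Hence $Y\in C$, and there is an isomorphism
$$e:(\beta,E,B)\longrightarrow(Y,\in,A\cap Y)$$
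with $E,B\in D\subseteq V$.

Both $(\beta,E)$ and $(Y,\in)$ are therefore well-founded extensional structures belonging to $V$. Their Mostowski collapsing maps $\pi_E$ and $\pi_Y$ also belong to $V$. By uniqueness of the collapse, $e=\pi_Y^{-1}\circ\pi_E\in V$. Thus $A\cap Y=e[B]\in V$.

**The contradiction.** It follows that some $(s,q')\le(r,q^*)$ forces $\dot A\cap Y=b$ for a fixed $b\in V$. Consider the stage $\xi=(0,s)$. For each $k\in\{0,1\}$, property $(*)$ gives $s_k\le s$ with $(s_k,q^*)\le p^k_\xi$. Since $s\Vdash q'\le q^*$, the condition $(s_k,q')$ extends both $p^k_\xi$ and $(s,q')$.

Now $t_\xi\in Y$. By (b), the case $k=0$ gives $t_\xi\notin b$, and the case $k=1$ gives $t_\xi\in b$. This contradiction proves Theorem 1, and with it Theorem A. ∎

## 6. The companion undefinability theorem

Main Theorem 2 of [1] assumes that $2^{<\delta}<\kappa$ or $\delta=\kappa=2^{<\kappa}$. Either alternative gives $2^{<\delta}\le\kappa$, which is all that is needed. We use the automorphism of [1], after absorbing the parameter into the ground model.

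**Theorem B** (Gitman–Johnstone). *Let $V\models\mathrm{ZFC}$. In $V$, let $\delta$ be regular, let $\kappa\ge2^{<\delta}$ be a cardinal, and let $\theta=\kappa^+$. Let $G$ be $\mathrm{Add}(\delta,\theta)$-generic over $V$, put $M=H_\theta^{V[G]}$, and let $c\in2^\delta$ be $\mathrm{Add}(\delta,1)$-generic over $M$. Then $M$ is not definable in $M[c]$, even with parameters from $M[c]$.*

*Consequently, some countable transitive model of $\mathrm{ZFC}^-$ is not definable in its Cohen extensions.*

*Proof.* The poset $\mathrm{Add}(\delta,1)$ is the same in $V$ and $V[G]$, and has size at most $\kappa$. Its subsets in $V[G]$ all lie in $M$, so $c$ is generic over $V[G]$. The model $W=V[G][c]$ is a $\theta$-c.c. extension of $V$. Each element of $H_\theta^W$ is coded by a subset of $\kappa$, which has a nice name in $M$. Hence $M[c]=H_\theta^W$.

Suppose $M$ is definable in $M[c]$. Then it is defined in $W$ by a formula $\varphi(\cdot,a,\theta)$ with $a\subseteq\kappa$. By the chain condition, $a$ belongs to $U=V[G{\restriction}\beta][c]$ for some $\beta<\theta$. By the product lemma, the remaining part $K=G{\restriction}[\beta,\theta)$ is generic over $U$, and $W=U[K]$.

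Let $x\in2^\delta$ be column $\beta$ of $K$. Since $x\in M$, some $p\in K$ forces $\varphi(\dot x,a,\theta)$ over $U$. Choose $\eta<\delta$ containing the domain of column $\beta$ of $p$. Let $z\in U$ be $0$ below $\eta$ and agree with $c$ elsewhere.

Every proper initial segment of $z$ lies in $V$. So adding $z$ modulo $2$ to column $\beta$ is an automorphism of the forcing for $K$. This automorphism belongs to $U$ and fixes $p$. It sends $K$ to a $U$-generic filter that contains $p$, generates $W$, and has $x+z$ as column $\beta$. Therefore $W\models\varphi(x+z,a,\theta)$, that is, $x+z\in M$. Then $z\in V[G]$, so $c\in V[G]$, a contradiction.

For the last assertion, use reflection to obtain a countable transitive model $N$ of a sufficiently large finite fragment of ZFC. Apply the above over $N$ with $\delta=\kappa=\omega$. Satisfaction in set structures is absolute, so $H_{\omega_1}^{N[G]}$ is as required. ∎

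## References

1. V. Gitman and T. A. Johnstone, *On ground model definability*, arXiv:1311.6789 (2013).
2. J. D. Hamkins, *Extensions with the approximation and cover properties have no new large cardinals*, Fund. Math. 180 (2003), 257–277.
3. J. D. Hamkins and T. A. Johnstone, *Indestructible strong unfoldability*, Notre Dame J. Form. Log. 51 (2010), 291–321.
4. D. W. Kueker, *Countable approximations and Löwenheim–Skolem theorems*, Ann. Math. Logic 11 (1977), 57–103.
5. R. Laver, *Certain very large cardinals are not created in small forcing extensions*, Ann. Pure Appl. Logic 149 (2007), 1–6.
6. W. J. Mitchell, *On the Hamkins approximation property*, Ann. Pure Appl. Logic 144 (2006), 126–129.
7. F. Schlutzenberg, *Choice principles in local mantles*, arXiv:2006.01119 (2020).
8. T. Usuba, *Choiceless Löwenheim–Skolem property and uniform definability of grounds*, arXiv:1904.00895 (2019).
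9. W. H. Woodin, *The continuum hypothesis, the generic-multiverse of sets, and the Ω conjecture*, in *Set Theory, Arithmetic, and Foundations of Mathematics*, Lecture Notes in Logic 36, Cambridge University Press, 2011.
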